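# One instance of G.C.H. gives rigid almost free modules at the next two cardinals

Claude

*Autonomous unpublished manuscript*

## §1 Introduction

Corner [2] proved the following realization theorem.

*Every countable ring with reduced torsion-free additive group is the endomorphism ring of a countable abelian group.*

This paper deals with realizations by modules which are very nearly free. Fix a countable commutative ring $R\neq0$. Let $\lambda$ be regular and uncountable, and let $E\subseteq\lambda$ be a set of limit ordinals. An *$E$-filtration* of a module $G$ is a continuous chain $\{G_\alpha:\alpha<\lambda\}$ of submodules of cardinality $<\lambda$, with union $G$, such that

(a) every $G_\alpha$ is free, and

(b) $G_\beta/G_\alpha$ is free whenever $\alpha<\beta$ and $\alpha\notin E$.

The module is *strongly $\lambda$-free* if it has an $E$-filtration for some $E$. We call $\lambda$ a *realizing cardinal* if the following holds.

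*For every $R$-algebra $A\ne0$ with $A_R$ free and $|A|<\lambda$ there is a strongly $\lambda$-free $A$-module $G$ of cardinality $\lambda$ with $\operatorname{End}_RG=A$.*

Dugas and Göbel [4] obtained such modules from diamond on a non-reflecting stationary set. Shelah [10] obtained a rigid strongly $\aleph_1$-free group from $2^{\aleph_0}<2^{\aleph_1}$. Some hypothesis is needed, because Martin's axiom with $2^{\aleph_0}>\aleph_2$ makes all $\aleph_2$-free groups of cardinality $\aleph_2$ separable [7]. Göbel and Shelah [8] reached every $\aleph_n$ under G.C.H. by the following induction step.

*Let $\mu$ be regular and $2^\mu=\mu^+$. If a free algebra $A$ with $|A|<\mu$ is the endomorphism algebra of a strongly $\mu$-free $A$-module of cardinality $\mu$, then the same is true at $\mu^+$. The analogous step holds for modules with trivial dual.*

Later work, such as [6], [15], [16] and recently [1], has concentrated on $\kappa$-free modules, for which strong freeness is not demanded and the cardinality may exceed $\kappa$. We keep both requirements of [8]. Our first theorem assumes less than [8], realizes all free algebras at once, and reaches one cardinal further.

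**Theorem 6.2:** *Let $\mu$ be regular and $2^\mu=\mu^+$. Suppose that*

$(*)_\mu$ *some strongly $\mu$-free $R$-module of cardinality $\mu$ has trivial dual, or $R=\mathbb Z$ and some $\mu$-free group of cardinality $\mu$ is not a Whitehead group.*

*Then both $\mu^+$ and $\mu^{++}$ are realizing cardinals.*

Here $\aleph_0$-free means torsion-free. Nothing is assumed about $2^{\mu^+}$, so even the weak diamond may fail at $\mu^{++}$. For abelian groups it follows that **the continuum hypothesis alone makes $\aleph_2$ a realizing cardinal**, and that G.C.H. at every other $\aleph_i$ suffices for all $\aleph_n$ with $n\ge2$. We also show that $2^{\aleph_1}<\dots<2^{\aleph_n}$ suffices for $\aleph_n$.

The induction in [8] is interrupted at singular cardinals, and §7 of that paper sketches how to pass $\aleph_\omega$. By Magidor and Shelah [9], G.C.H. does not provide even non-free examples at $\aleph_{\omega^2+1}$. Our second theorem determines, under G.C.H., exactly which successor cardinals are realizing.

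**Theorem 7.1:** *Let $R=\mathbb Z$ and $\lambda=\mu^+=2^\mu$, where $\mu$ is regular or a strong limit. The following are equivalent.*

(a) *$\lambda$ is a realizing cardinal.*

(b) *Some strongly $\lambda$-free group of cardinality $\lambda$ has trivial dual.*

(c) *Some strongly $\lambda$-free group of cardinality $\lambda$ is not a Whitehead group.*

(d) *Some group $X$ has a filtration for strong $\lambda$-freeness in which $X_{\delta+1}/X_\delta$ is not a Whitehead group for stationarily many $\delta$.*

We have not decided whether (c) implies (a) without cardinal arithmetic, or at inaccessible cardinals. At an inaccessible cardinal, (d) need not imply (c) under G.C.H.; see [12].

Several ideas are borrowed. The graded presentations of §2 and the first Step-Lemma are forms of the resolutions and the freeness argument of [8]. Proposition 4.2 is a variant of Shelah's theorem that continuous ladder systems on $\aleph_2$ cannot be uniformized [11, Appendix, §3], [17]. In §7 we use Shelah's device of choosing two generators on which few given functions agree [13, §1]. He used it to obtain groups with trivial dual at successors of singular cardinals, starting from combinatorial data such as a non-reflecting stationary set. Proposition 7.3 allows us to start from an arbitrary group instead. For standard facts we refer to [5].

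## §2 Obstructions and systems

An element of a free module is *basic* if it belongs to some basis. A module is *filtered by* given modules if it is the union of a continuous well-ordered chain which starts at $0$ and has these factors. A module filtered by free modules is free. We write $S^\lambda_\kappa=\{\delta<\lambda:\operatorname{cf}\delta=\kappa\}$.

**Definition 2.1:** *Let $F$ be a free module and $B\subseteq F$ a linearly independent set.*

(1) *If $\xi:B\to R$ and no $r\xi$ with $0\ne r\in R$ extends to a homomorphism $F\to R$, then $(F,B,\xi)$ is an* obstruction.

(2) *Let $u$ be a finite set of regular cardinals, and let maps $\ell_\kappa:B\to\kappa$ $(\kappa\in u)$ be given. A set $U\subseteq B$ is* bounded *if there are $i_\kappa<\kappa$ such that each $b\in U$ satisfies $\ell_\kappa(b)<i_\kappa$ for at least one $\kappa\in u$. The pair $(F,B)$ is* $u$-graded *if $F/\langle U\rangle$ is free for all bounded $U$.*

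We record three observations.

**(2.2)** (a) *If $U'\subseteq U\subseteq B$ and $F/\langle U\rangle$ is free, then $F/\langle U'\rangle$ is free.*

(b) *If $(F,B,\xi)$ is an obstruction, $L$ is free and $0\ne k\in L$, then $b\mapsto\xi(b)k$ does not extend to a homomorphism $F\to L$.*

(c) *If $Q$ is a torsion-free abelian group which is not Whitehead, then every presentation $Q^{(\omega)}=F/\langle B\rangle$ can be completed to an obstruction.*

For (a), note that $\langle U\rangle/\langle U'\rangle$ is free. For (b), apply a coordinate functional which does not vanish at $k$. In (c) the group $\operatorname{Ext}(Q,\mathbb Z)$ is non-zero and divisible. Hence $\operatorname{Ext}(Q^{(\omega)},\mathbb Z)=\operatorname{Ext}(Q,\mathbb Z)^\omega$ has an element of infinite order, and we let $\xi$ represent it.

**Lemma 2.3:** *If $\mu$ is regular and $(*)_\mu$ holds, then there is an $\{\aleph_0,\mu\}$-graded obstruction with $|F|\le\mu$.*

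**Proof.** In the first case of $(*)_\mu$ let $H$ be the given module. Choose a basic element $e$ of some member $H_{\alpha+1}$ of its filtration and put $Q=H/Re$. In the second case let $Q$ be the direct sum of $\aleph_0$ copies of the given group. In both cases $Q$ is flat. If $\mu>\aleph_0$, it is the union of a continuous chain of free pure submodules $Q_\alpha$ $(\alpha<\mu)$ of cardinality $<\mu$, with $Q_0=0$.

Since $R$ is countable, this chain refines to a continuous, strictly increasing chain of pure submodules $Q^s$ with countable factors. For $\mu=\aleph_0$ use the chain $0\subset Q$. The factors are flat, so by Lazard's theorem $Q^{s+1}/Q^s$ is the direct limit of a sequence $P_0\to P_1\to\cdots$ of finitely generated free modules.

Let $F^s=\bigoplus_nP_n$. Let $B^s_n$ consist of the elements $y-y'$, where $y$ runs through a basis of $P_n$ and $y'$ is its image in $P_{n+1}$. Then $B^s=\bigcup_nB^s_n$ is independent, $F^s/\langle B^s\rangle\cong Q^{s+1}/Q^s$, and
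$$F^s/\langle B^s_m:m<n\rangle\cong\bigoplus_{m\ge n}P_m .$$

Lift these presentations to an epimorphism $F=\bigoplus_sF^s\to Q$. Correct each member of $B^s$ by an element of $\bigoplus_{t<s}F^t$ so that it lies in the kernel. The corrected elements form a basis $B$ of the kernel. If $b$ comes from $B^s_n$, put $\ell_{\aleph_0}(b)=n$. If $\mu>\aleph_0$, also let $\ell_\mu(b)$ be the least $\alpha$ with $Q^{s+1}\subseteq Q_{\alpha+1}$.

For $U=\{b:\ell_{\aleph_0}(b)<n\text{ or }\ell_\mu(b)<\alpha\}$, the module $F/\langle U\rangle$ is filtered by $Q_\alpha$ and modules of the form displayed above. For $\mu=\aleph_0$ omit $\alpha$ and $Q_\alpha$. By (2.2)(a) the pair is graded.

In the second case (2.2)(c) provides $\xi$. In the first case lift $F\to Q$ to a map $F\to H$, and write $\xi(b)e$ for the image of $b$. Then $H\cong(F\oplus Re)/\langle b-\xi(b)e\rangle$. An extension of $r\xi$ gives a homomorphism $H\to R$ with $e\mapsto r$, so $r=0$. ∎

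**Definition 2.4:** *Let $S\subseteq\lambda$ be a set of limit ordinals. A* system on $S$ *consists of the following data.*

(1) *Free modules $V^\alpha$ $(\alpha<\lambda)$ of cardinality $<\lambda$. We put $V=\bigoplus_\alpha V^\alpha$ and $V_\beta=\bigoplus_{\alpha<\beta}V^\alpha$. Members of a specified basis of $V^\alpha$ are called* variables of rank $\alpha$.

(2) *For each $\delta\in S$, a free module $F_\delta$ of cardinality $<\lambda$, an independent set $B_\delta\subseteq F_\delta$, and a map $a_\delta:B_\delta\to V_\delta$.*

*The module of the system is*
$$Y=\Big(V\oplus\bigoplus_{\delta\in S}F_\delta\Big)\Big/\langle b-a_\delta(b):\delta\in S,\ b\in B_\delta\rangle .$$
*Let $Y_\alpha$ be the image of $V_\alpha\oplus\bigoplus_{\delta<\alpha}F_\delta$. The system is* almost free *if $\{Y_\alpha\}$ is an $S$-filtration.*

Because the $B_\delta$ are independent, $Y_\beta/Y_\alpha$ is presented by the $V^\gamma$, the $F_\delta$ and the relations with indices in $[\alpha,\beta)$, where $V_\alpha$ is put equal to $0$.

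Given maps $c_\delta:B_\delta\to R$, we add a generator $e$ and replace the relations by
$$b=a_\delta(b)+c_\delta(b)e .$$
The resulting *twisted module* $H$ is an extension $0\to Re\to H\to Y\to0$ with $Re\cong R$.

## §3 A Freeness-Proposition and two Step-Lemmas

**The Freeness-Proposition 3.1:** *Let $D_v$ $(v\in I)$ and $F_i$ $(i<\tau)$ be free modules, with independent sets $B_i\subseteq F_i$. For each $b\in B_i$ let $d_b$ be either $0$ or a basic element of some $D_v$; in the latter case we say that $b$* uses *$v$. Suppose that distinct members of the same $B_i$ never use the same $v$. Let $U_i$ be the set of $b\in B_i$ such that $d_b=0$ or $b$ uses an index already used in some $B_j$ with $j<i$. If every $F_i/\langle U_i\rangle$ is free, then so is*
$$\Big(\bigoplus_vD_v\oplus\bigoplus_iF_i\Big)\Big/\langle b-d_b\rangle .$$

**Proof.** At stage $i$ adjoin $F_i$ and those $D_v$ which are used for the first time. As $B_i$ is independent, the module obtained so far embeds in the new one. For $b\notin U_i$ the relation merely eliminates $d_b$. Thus the factor is the direct sum of $F_i/\langle U_i\rangle$ and free modules $D_v/Rd_b$. The unused $D_v$ form a free summand. ∎

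For the rest of this section let $\mu$ be regular, and let $(F,B)$ be $u$-graded with $\mu\in u$ and $|F|\le\mu$. By diagonalization choose functions $h_\gamma:\mu\to\mu$ $(\gamma<\mu^+)$, any two of which agree only on a bounded set.

**The $\mu^+$-Step-Lemma 3.2:** *Let $\lambda=\mu^+$, $\kappa\in u$ with $\kappa\le\mu$, and $S\subseteq S^\lambda_\kappa$. Then there is an almost free system on $S$ in which every $(F_\delta,B_\delta)$ is a copy of $(F,B)$.*

**Proof.** Take variables $x_{\alpha,b,j}$ $(b\in B,\ j<\mu)$ of rank $\alpha$. For $\delta\in S$ choose an increasing cofinal map $\eta_\delta:\kappa\to\delta$, and put
$$a_\delta(b)=x_{\eta_\delta(\ell_\kappa(b)),\ b,\ h_\delta(\ell_\mu(b))}.$$

Let $\alpha<\beta$ with $\alpha\notin S$, and list $S\cap[\alpha,\beta)$ in order type $\le\mu$. Consider a member $\delta$ of the list. As $\delta>\alpha$, the variable $a_\delta(b)$ has rank $<\alpha$ only for a bounded set of values $\ell_\kappa(b)$. If it is also used by $\delta'$, then $h_\delta$ and $h_{\delta'}$ agree at $\ell_\mu(b)$. Since $\delta$ has fewer than $\mu$ predecessors in the list, the set $U_\delta$ of (3.1) is bounded. Hence $Y_\beta/Y_\alpha$ is free. ∎

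Now assume $\nu=\mu^+=2^\mu$ and let $\lambda=\nu^+$. Fix surjections $t_\gamma:\nu\to\gamma$ for $0<\gamma<\lambda$.

Let $W$ be free on elements $w_{b,j}$ $(b\in B,\ j<\mu)$. For $i<\nu$ let $F^{(i)}$ be a copy of $F$, in which $b^{(i)}$ corresponds to $b$. Put
$$F'=W\oplus\bigoplus_{i<\nu}F^{(i)},\qquad b[i]=b^{(i)}-w_{b,\,h_i(\ell_\mu(b))},\qquad B'=\{b[i]:b\in B,\ i<\nu\}.$$
The essential point is that $W$ has only $\mu$ generators, although it serves all $\nu$ copies of $F$.

For $t\in{}^{<\nu}\lambda$ and $b\in B$ take a variable $x_{t,b}$ of rank $\sup\operatorname{ran}t$. Since $\nu^\mu=\nu$, there are at most $\nu$ variables of each rank.

**The $\mu^{++}$-Step-Lemma 3.3:** *Let $S\subseteq S^\lambda_\nu$. For $\delta\in S$ let $(F_\delta,B_\delta)$ be a copy of $(F',B')$, and put*
$$a_\delta(b[i])=x_{t_\delta\restriction i,\ b}.$$
*This system is almost free.*

**Proof.** First, $F'/\langle b[i]:b\in B,\ i<i_0\rangle$ is free for every $i_0<\nu$. To see this, list the ordinals $i<i_0$ in order type $\le\mu$ and apply (3.1) to the $F^{(i)}$ and the $Rw_{b,j}$. As in (3.2), $\ell_\mu$ is bounded on each $U_i$. The $F^{(i)}$ with $i\ge i_0$ form a free summand.

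Next let $\alpha<\beta$ with $\alpha\notin S$, and list $S\cap[\alpha,\beta)$ in order type $\le\nu$. Let $\delta$ be in the list. Since $\alpha\in\operatorname{ran}t_\delta$, the rank of $a_\delta(b[i])$ is $<\alpha$ only for boundedly many $i$. For $\delta'\ne\delta$ we have $t_\delta\restriction i=t_{\delta'}\restriction i$ only for boundedly many $i$. So $U_\delta\subseteq\{b[i]:i<i_0\}$ for some $i_0<\nu$. Now (2.2)(a) and (3.1) show that $Y_\beta/Y_\alpha$ is free. ∎

## §4 The prediction principles

A set $S\subseteq\lambda$ is *non-small* if it satisfies the weak diamond. That is, for any maps $P_\delta:\mathcal P(\delta)\to2$ $(\delta\in S)$ there is $\epsilon:S\to2$ such that $\{\delta\in S:P_\delta(X\cap\delta)=\epsilon(\delta)\}$ is stationary for every $X\subseteq\lambda$. We use the following known results.

**Proposition 4.1:** *Let $\lambda=\mu^+$.*

(a) (Devlin, Shelah [3]) *The small sets form a normal ideal on $\lambda$. It is proper if $2^\mu<2^\lambda$.*

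(b) (Shelah [14]) *If $2^\mu=\lambda$ and $\kappa\ne\operatorname{cf}\mu$, then diamond holds on every stationary subset of $S^\lambda_\kappa$. In particular these sets are non-small.*

(c) (Ulam) *If a $\lambda$-complete ideal on $\lambda$ contains all singletons, then each set outside the ideal contains $\lambda$ pairwise disjoint sets outside the ideal.*

At $\mu^{++}$ we need a substitute for the weak diamond. Let $\nu=\mu^+=2^\mu$ and $\lambda=\nu^+$, and let $t_\gamma$ be as in §3. Let $S\subseteq S^\lambda_\nu$. A *code* on $S$ is a function $\rho$ with $\rho(\delta)\in{}^\mu\delta$ for all $\delta\in S$. It *controls* a colouring $\epsilon$ of $S\times\nu$ if
$$\rho(\delta)=\rho(\delta')\ \text{ and }\ t_\delta\restriction i=t_{\delta'}\restriction i\quad\Longrightarrow\quad\epsilon(\delta,i)=\epsilon(\delta',i).$$
We call $S$ *null* if every $\epsilon:S\times\nu\to2$ is controlled by some code. Any $\mu$ codes can be interleaved into one. So on a null set every colouring with at most $2^\mu$ colours is controlled.

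**Proposition 4.2:** *The null sets form a $\lambda$-complete ideal on $S^\lambda_\nu$ which contains all non-stationary sets. The set $S^\lambda_\nu$ is not null.*

**Proof.** Subsets of null sets are null. Codes on disjoint sets $S_j$ $(j<\nu)$ are merged by prefixing the index $j$, which is smaller than every $\delta\in S^\lambda_\nu$. This gives $\lambda$-completeness.

Let $S$ be disjoint from a cub $C$ with $0\in C$. For $\delta\in S$ let $\delta^-<\delta<\delta^+$ be the neighbouring members of $C$. Code $\delta$ by $\delta^-$ and an ordinal $j<\nu$ with $t_{\delta^+}(j)=\delta$. This code is injective, so it controls every colouring.

Suppose that $E=S^\lambda_\nu$ is null. We define functions $\tau_n$ on $\lambda$, each with at most $2^\mu$ values, and sequences $\rho_n(\gamma)\in{}^\mu\gamma$ for $0<\gamma<\lambda$. Let $\tau_0(\gamma)$ record whether $\gamma=0$, $\gamma\in E$, or neither.

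Given $\tau_n$, let $\rho_n\restriction E$ be a code which controls the colouring
$$(\delta,i)\mapsto\tau_n(t_\delta(i)).$$
If $0<\gamma\notin E$, then $\operatorname{cf}\gamma\le\mu$, and we choose $\rho_n(\gamma)$ so that $\gamma$ is the least ordinal above all its terms. Put $\tau_{n+1}(0)=0$, and for $\gamma>0$ put
$$\tau_{n+1}(\gamma)=\big(\tau_n(\gamma),\ \langle\tau_n(\rho_m(\gamma)(j)):m\le n,\ j<\mu\rangle\big).$$

The function $\tau=(\tau_n)_{n<\omega}$ takes at most $2^\mu<\lambda$ values. So there are $\gamma\ne\gamma'$ with $\tau(\gamma)=\tau(\gamma')$. Choose them with $\max(\gamma,\gamma')$ minimal. Both are non-zero.

For all $m$ and $j$, the ordinals $\rho_m(\gamma)(j)$ and $\rho_m(\gamma')(j)$ have the same $\tau_n$-value for every $n\ge m$. Since $\tau_{n+1}$ determines $\tau_n$, they have the same $\tau$-value, and by minimality they are equal. Thus $\rho_m(\gamma)=\rho_m(\gamma')$ for all $m$. Outside $E$ this would force $\gamma=\gamma'$, so $\gamma,\gamma'\in E$.

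Let $i$ be least with $t_\gamma(i)\neq t_{\gamma'}(i)$. The choice of $\rho_n$ gives $\tau_n(t_\gamma(i))=\tau_n(t_{\gamma'}(i))$ for all $n$. As $t_\gamma(i)<\gamma$ and $t_{\gamma'}(i)<\gamma'$, this contradicts minimality. ∎

## §5 Killing homomorphisms

**Definition 5.1:** *Let $S\subseteq E$ be sets of limit ordinals below $\lambda$. We call $S$* effective in $E$ *if some almost free system on $S$ has a twisted module $H$ with the following property: every homomorphism from $H$ into a module with an $(E\setminus S)$-filtration sends $e$ to $0$.*

Consider a twisted module $H$ and a homomorphism $\varphi:H\to K$, where $K$ has an $(E\setminus S)$-filtration. Put $k=\varphi(e)$. For all $\delta$ in a cub we have $k\in K_\delta$ and $\varphi(V_\delta)\subseteq K_\delta$. If such a $\delta$ lies in $S$, then $K_\delta$ is a summand of every later $K_\beta$. Composing $\varphi\restriction F_\delta$ with a retraction, we obtain

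**(5.2)** *a homomorphism $\psi_\delta:F_\delta\to K_\delta$ with $\psi_\delta(b)=\varphi(a_\delta(b))+c_\delta(b)k$ for all $b\in B_\delta$.*

**Lemma 5.3:** *Let $S\subseteq E$ be non-small. Suppose that $S$ carries an almost free system in which each $(F_\delta,B_\delta)$ belongs to an obstruction $(F_\delta,B_\delta,\xi_\delta)$. Then $S$ is effective in $E$.*

**Proof.** Let $L$ be free, $h:V_\delta\to L$ a homomorphism, and $0\ne k\in L$. By (2.2)(b), at least one of the two maps
$$b\mapsto h(a_\delta(b))+\epsilon\,\xi_\delta(b)k\qquad(\epsilon=0,1)$$
does not extend to a homomorphism $F_\delta\to L$. Let $P_\delta(L,h,k)$ be such an $\epsilon$.

Triples $(K,\varphi\restriction V,k)$ are coded by subsets of $\lambda$ in the usual way, so that for all $\delta$ in a cub the initial segment below $\delta$ codes $(K_\delta,\varphi\restriction V_\delta,k)$. The weak diamond gives a function $\epsilon:S\to2$, and we put $c_\delta=\epsilon(\delta)\xi_\delta$. If $\varphi(e)=k\ne0$, then $\epsilon(\delta)=P_\delta(K_\delta,\varphi\restriction V_\delta,k)$ for stationarily many $\delta\in S$. This contradicts (5.2). ∎

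**Lemma 5.4:** *Let $\mu$ be regular, $\nu=\mu^+=2^\mu$ and $\lambda=\nu^+$. Suppose that there is a $u$-graded obstruction $(F,B,\xi)$ with $\mu\in u$ and $|F|\le\mu$. Then every non-null $S\subseteq S^\lambda_\nu$ is effective in $S^\lambda_\nu$.*

**Proof.** Choose $\epsilon:S\times\nu\to2$ which no code controls. Twist the system (3.3) by
$$c_\delta(b[i])=\epsilon(\delta,i)\,\xi(b).$$

Suppose that $\varphi:H\to K$ is as above and $k\neq0$. Identify the set $K$ with a subset of $\lambda$. Take a cub $C$ such that $K_\delta\subseteq\delta$ and (5.2) holds for all $\delta\in S\cap C$. We view each $\psi_\delta$ as a map on $F'$. Its values on the $\mu$ generators of $W$ form a sequence $\rho(\delta)\in{}^\mu\delta$.

Let $\delta,\delta'\in S\cap C$ satisfy $\rho(\delta)=\rho(\delta')$ and $t_\delta\restriction i=t_{\delta'}\restriction i$. Subtract the equations (5.2) for $b[i]$. The terms from $W$ and from $V$ cancel, and we are left with
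$$(\psi_\delta-\psi_{\delta'})(b^{(i)})=\big(\epsilon(\delta,i)-\epsilon(\delta',i)\big)\,\xi(b)k\qquad(b\in B).$$
The map $\psi_\delta-\psi_{\delta'}$ sends $F^{(i)}$ into the free module $K_{\max(\delta,\delta')}$. By (2.2)(b) we get $\epsilon(\delta,i)=\epsilon(\delta',i)$.

So $\rho$ controls $\epsilon$ on $S\cap C$. By (4.2) some code controls $\epsilon$ on $S\setminus C$. Merging the two codes contradicts the choice of $\epsilon$. ∎

## §6 Prescribed endomorphism algebras

**Theorem 6.1:** *If $E\subseteq\lambda$ contains $\lambda$ pairwise disjoint sets $S_\zeta$ which are effective in $E$, then $\lambda$ is a realizing cardinal.*

**Proof.** Let $0\to Re_\zeta\to H^\zeta\to Y^\zeta\to0$ witness that $S_\zeta$ is effective, and let $H^\zeta_\alpha$ be the preimage of $Y^\zeta_\alpha$. Note that $Y^\zeta\ne0$, since $R$ is an admissible target in (5.1). Given $A$, put
$$P=A\oplus\bigoplus_{\zeta<\lambda}A\otimes_RH^\zeta,\qquad P_\alpha=A\oplus\bigoplus_{\zeta<\alpha}A\otimes_RH^\zeta_\alpha .$$
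Choose $p_\zeta\in P_\zeta$ so that every element of $P$ occurs $\lambda$ times. Define
$$G=P\Big/\sum_{\zeta<\lambda}A\,(1\otimes e_\zeta-p_\zeta).$$
Let $G_\alpha$ be the image of $P_\alpha$, and let $M^\zeta$ be the image of $A\otimes H^\zeta$.

The relations are triangular, because $p_\zeta$ involves only summands of index $<\zeta$. In a non-zero combination of relations, the largest index therefore contributes a non-zero component. It follows that $G_0=A$, and that for $\gamma<\beta$ the module $G_\beta/G_\gamma$ is filtered by
$$A\otimes(Y^\eta_\beta/Y^\eta_\gamma)\quad(\eta<\gamma)\qquad\text{and}\qquad A\otimes Y^\eta_\beta\quad(\gamma\le\eta<\beta).\tag{+}$$
Hence $\{G_\alpha\}$ is an $E$-filtration of $G$ as an $A$-module, and $|G|=\lambda$.

Let $\varphi\in\operatorname{End}_RG$. We claim:

*If $\alpha$ is a successor ordinal and $g$ is a basic element of the $A$-module $G_\alpha$, then $\varphi(g)\in Ag$.*

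Choose a preimage $p\in P_\alpha$ of $g$ and an ordinal $\zeta\ge\alpha$ with $p_\zeta=p$. By triangularity, $M^\zeta$ meets the image of $A\oplus\bigoplus_{\eta<\zeta}A\otimes H^\eta$ exactly in $Ag$.

Put $K=G/M^\zeta$, and let $K_\beta$ be the image of $G_{\max(\alpha,\beta)}$. Then $K_\alpha\cong G_\alpha/Ag$ is free. For $\gamma\ge\alpha$, a presentation of $K/K_\gamma$ arises from that of $G/G_\gamma$ by deleting the $\zeta$-th summand and the $\zeta$-th relation. So $K_\beta/K_\gamma$ is filtered by the modules (+) with $\eta\ne\zeta$. These are free if $\gamma\notin E\setminus S_\zeta$. As $A_R$ is free, $K$ has an $(E\setminus S_\zeta)$-filtration over $R$.

The composite $H^\zeta\to G\xrightarrow{\varphi}G\to K$ must therefore kill $e_\zeta$. This means $\varphi(g)\in M^\zeta$. Repeating the argument with a larger index $\zeta'$ gives $\varphi(g)\in M^\zeta\cap M^{\zeta'}=Ag$, as claimed.

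Finally let $x\in G$, and write $1$ for the generator of $G_0=A$. Choose a successor $\alpha$ with $x,\varphi(x),\varphi(1)\in G_\alpha$. Choose a successor $\beta>\alpha$ with $G_\beta\neq G_\alpha$, and a basic element $y$ of a free complement of $G_\alpha$ in $G_\beta$. Both $y$ and $x+y$ are basic in $G_\beta$. So $\varphi(y)=ay$ and $\varphi(x+y)=a'(x+y)$ for some $a,a'\in A$.

Comparing coefficients of $y$ gives $a'=a$, whence $\varphi(x)=ax$. The same argument with $1$ in place of $x$ gives $\varphi(1)=a\cdot1$. Thus $a$ does not depend on $x$, and $\operatorname{End}_RG=A$. ∎

**Theorem 6.2:** *If $\mu$ is regular, $2^\mu=\mu^+$ and $(*)_\mu$ holds, then $\mu^+$ and $\mu^{++}$ are realizing cardinals.*

**Proof.** Take the obstruction given by (2.3).

The set $S^{\mu^+}_{\aleph_0}$ is non-small. This follows from (4.1)(a) if $\mu=\aleph_0$, and from (4.1)(b) otherwise. By (4.1)(c) it contains $\mu^+$ disjoint non-small sets, which are effective by (3.2) and (5.3).

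By (4.2) and (4.1)(c), the set $S^{\mu^{++}}_{\mu^+}$ contains $\mu^{++}$ disjoint non-null sets, which are effective by (5.4). In both cases (6.1) applies. ∎

A strongly $\mu$-free $A$-module with endomorphism algebra $A$, where $|A|<\mu$, has trivial dual. Hence (6.2) contains Theorems 5.1, 6.1 and 6.1\* of [8].

From now on $R=\mathbb Z$. The group $\mathbb Q$ shows that $(*)_{\aleph_0}$ holds. Also $(*)_{\aleph_1}$ holds in ZFC. Indeed, there is an $\aleph_1$-free group of cardinality $\aleph_1$ with trivial dual [7], and its quotient by a non-zero pure cyclic subgroup is $\aleph_1$-free and not Whitehead. Finally, every realizing cardinal $\mu$ satisfies $(*)_\mu$. Induction with (6.2) now gives

**Corollary 6.3:** *Let $n\ge2$. If $2^{\aleph_i}=\aleph_{i+1}$ for all even $i<n$, or for all odd $i<n$, then $\aleph_n$ is a realizing cardinal. In particular, the continuum hypothesis implies that every ring of cardinality $\le\aleph_1$ with free additive group is the endomorphism ring of a strongly $\aleph_2$-free group of cardinality $\aleph_2$.*

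**Corollary 6.4:** *Under Martin's axiom, $\aleph_2$ is a realizing cardinal if and only if $2^{\aleph_0}\le\aleph_2$.*

**Proof.** If $2^{\aleph_0}=\aleph_2$, then Martin's axiom gives $2^{\aleph_1}=\aleph_2$. So (6.3) applies whenever $2^{\aleph_0}\le\aleph_2$. The converse follows from the separability theorem of [7] quoted in §1. ∎

**Theorem 6.5:** *If $n\ge2$ and $2^{\aleph_1}<2^{\aleph_2}<\dots<2^{\aleph_n}$, then $\aleph_n$ is a realizing cardinal.*

**Proof.** Let $u_k=\{\aleph_0,\dots,\aleph_k\}$. By (2.3) there is a $u_1$-graded obstruction of cardinality $\le\aleph_1$. Suppose that $1\le k<n$ and that we have a $u_k$-graded obstruction of cardinality $\le\aleph_k$. Put $\lambda=\aleph_{k+1}$.

By (4.1)(a), $S^\lambda_\kappa$ is non-small for some $\kappa\in u_k$. By (4.1)(c), (3.2), (5.3) and (6.1), $\lambda$ is realizing.

To continue the induction, take one of the effective sets $S$, with its system and twist. Put
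$$F^*=V\oplus\bigoplus_\delta F_\delta,\qquad B^*=\{b-a_\delta(b)\},\qquad\xi^*(b-a_\delta(b))=c_\delta(b).$$
This is an obstruction, since all homomorphisms $H\to\mathbb Z$ kill $e$. Give $b-a_\delta(b)$ the levels of $b$, together with the new level $\ell_\lambda=\delta$.

Let $U$ consist of all relations with $\delta<\gamma$ and, for each $\delta\geq\gamma$, those coming from a bounded set $U_\delta\subseteq B_\delta$. Then $F^*/\langle U\rangle$ is filtered by $Y_\gamma$, the $V^\alpha$ with $\alpha\ge\gamma$, and the groups $F_\delta/\langle U_\delta\rangle$. All of these are free. So the new obstruction is $u_{k+1}$-graded. ∎

## §7 Arbitrary successor cardinals

In this section $R=\mathbb Z$ and $\lambda=\mu^+$. We use freely that subgroups of free groups are free.

**Theorem 7.1:** *If $2^\mu=\lambda$ and $\mu$ is regular or a strong limit, then conditions* (a)–(d) *of §1 are equivalent.*

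We first turn an arbitrary strongly $\lambda$-free group into a system.

**Lemma 7.2:** *Let $\{X_\alpha\}$ be a filtration of $X$ for strong $\lambda$-freeness, and let $S\subseteq S^\lambda_\kappa$. For $\delta\in S$ fix a presentation $X_{\delta+1}/X_\delta=F_\delta/\langle B_\delta\rangle$ with $|F_\delta|\le\mu$, and an increasing cofinal map $\eta_\delta:\kappa\to\delta$. Then there is an almost free system on $S$ with these $(F_\delta,B_\delta)$, in which $a_\delta$ maps $B_\delta$ injectively to variables whose ranks lie in $\operatorname{ran}\eta_\delta$.*

**Proof.** Lift the presentations to maps $q_\delta:F_\delta\to X_{\delta+1}$, and choose injections $j_\delta:B_\delta\to\mu$. Take variables $x_{\alpha,z,j}$ $(z\in X_\alpha,\ j<\mu)$ of rank $\alpha$. Put
$$a_\delta(b)=x_{\eta_\delta(i),\ q_\delta(b),\ j_\delta(b)},$$
where $i$ is least with $q_\delta(b)\in X_{\eta_\delta(i)}$.

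The $q_\delta$ and the assignment $x_{\alpha,z,j}\mapsto z$ define a map $Y\to X$ which sends $Y_\alpha$ into $X_\alpha$. The induced map $Y_{\gamma+1}/Y_\gamma\to X_{\gamma+1}/X_\gamma$ has kernel $V^\gamma$. So the kernel of $Y_\beta/Y_\alpha\to X_\beta/X_\alpha$ is filtered by subgroups of the $V^\gamma$, and is free.

If $\alpha$ is a successor, the image is free too, and hence so is $Y_\beta/Y_\alpha$. For the other $\alpha\notin S$, use in addition that $Y_{\alpha+1}/Y_\alpha\cong V^\alpha$. ∎

For singular $\mu$ the weak diamond can fail on the relevant set. We then have to change the maps $a_\delta$, and the next result preserves freeness under such a change.

**The Freeness-Proposition 7.3:** *Let $S\subseteq S^\lambda_\sigma$, and consider an almost free system on $S$ with the following properties.*

(i) *Each $a_\delta$ maps $B_\delta$ injectively to variables.*

(ii) *For $\delta<\delta'$, the ranks of the variables used by both $a_\delta$ and $a_{\delta'}$ are bounded below $\delta$.*

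*In each $V^\alpha$ replace every variable $v$ by a free group $D_v$ of cardinality $\le\mu$. Replace each $a_\delta(b)$ by an arbitrary basic element $d_b$ of $D_{a_\delta(b)}$. Then the new system is almost free.*

**Proof.** We also admit systems $\Sigma$ in which some $a_\delta(b)$, and the corresponding $d_b$, are $0$. Condition (i) then refers to the non-zero values. Let $Y=Y(\Sigma)$ be the original group and $Z(\Sigma)$ the new one. Put $|\Sigma|=|V\oplus\bigoplus_\delta F_\delta|$, computed before the replacement.

Call $\Sigma$ *good* if $|\Sigma|<\lambda$ and $Y/Y_\alpha$ is free for all $\alpha\notin S$. For $\alpha\notin S$, the presentation of $Y_\beta/Y_\alpha$ coming from the given system is good. So it suffices to prove that $Z(\Sigma)$ is free for every good $\Sigma$. We use induction on $|\Sigma|$.

*Case 1: $|\Sigma|\le\sigma$.* List the $\delta$ with $F_\delta\ne0$ in order type $\le\sigma$. By (ii) and $\operatorname{cf}\delta=\sigma$, the variables which $\delta$ shares with its predecessors in the list have ranks below some successor $\alpha<\delta$. Let $U=\{b\in B_\delta:a_\delta(b)\in V_\alpha\}$. By (i), the kernel of $F_\delta\to Y/Y_\alpha$ is $\langle U\rangle$. So $F_\delta/\langle U\rangle$ is free. By (2.2)(a) and (3.1), $Z(\Sigma)$ is free.

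*Case 2: $|\Sigma|>\sigma$.* Choose a continuous chain of elementary submodels $M_i$ of a large $H(\chi)$, each of cardinality $<|\Sigma|$, such that $\Sigma,S\in M_0$ and $\sigma+1\subseteq M_0$, and such that the union contains all generators of $Y$.

For such a model $M$, let $\Sigma\cap M$ consist of the variables in $M$ and the pairs $(F_\delta\cap M,B_\delta\cap M)$ for $\delta\in M$. Each variable keeps its entire group $D_v$. Let $\Sigma_i$ be obtained from $\Sigma\cap M_{i+1}$ by factoring out the generators in $M_i$ and discarding the relations in $M_i$.

If a linear combination of members of $\bigcup_\delta B_\delta$ lies in $M$, then so does every member with non-zero coefficient. This has three consequences. The $\Sigma_i$ are systems satisfying (i) and (ii). The group $Z(\Sigma)$ is filtered by $Z(\Sigma\cap M_0)$ and the $Z(\Sigma_i)$. There are embeddings
$$Y(\Sigma\cap M_0)/Y_\alpha(\Sigma\cap M_0)\hookrightarrow Y/Y_\alpha,\qquad Y(\Sigma_i)/Y_\alpha(\Sigma_i)\hookrightarrow Y/(Y_\alpha+(Y\cap M_i)).$$
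By the induction hypothesis, it remains to show that $Y/(Y_\alpha+(Y\cap M))$ is free for $M=M_i$ and $\alpha\notin S$.

We may assume $Y_\alpha\ne Y$. Let $\beta<\lambda$ be the least ordinal $\ge\alpha$ in $M$. If $\beta>\alpha$, then $\beta$ is a limit ordinal and $M\cap\beta\subseteq\alpha$. As $\sigma+1\subseteq M$, this forces $\operatorname{cf}\beta\ne\sigma$. In either case $\beta\notin S$ and $Y_\beta\cap M\subseteq Y_\alpha$.

The free group $Y/Y_\beta$ has a basis which belongs to $M$. Hence $Y/(Y_\beta+(Y\cap M))$ is free. Moreover
$$\big(Y_\beta+(Y\cap M)\big)\big/\big(Y_\alpha+(Y\cap M)\big)\cong Y_\beta/Y_\alpha$$
is free. So $Y/(Y_\alpha+(Y\cap M))$ is free. ∎

**Lemma 7.4:** *Let $\mu$ be a singular strong limit with $2^\mu=\lambda$, and let $\sigma=\operatorname{cf}\mu$. Suppose that $X$ is strongly $\lambda$-free and that $X_{\delta+1}/X_\delta$ is not Whitehead for all $\delta\in E\subseteq S^\lambda_\sigma$. Then every stationary $S\subseteq E$ is effective in $E$.*

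**Proof.** For limit $\delta$ the group $X_\delta$ is a union of summands of $X_{\delta+1}$, so $X_{\delta+1}/X_\delta$ is torsion-free. Apply (7.2) to a direct sum of $2^\sigma$ copies of $X^{(\omega)}$, noting that $2^\sigma<\mu$. By (2.2)(c) we obtain a system on $S$ in which $(F_\delta,B_\delta)$ is a direct sum of obstructions
$$(F^g_\delta,B^g_\delta,\xi^g_\delta)\qquad(g\in{}^\sigma\sigma).$$
It satisfies (7.3)(i). It satisfies (7.3)(ii) because each $\eta_\delta$ has length $\sigma$.

Let $D_v$ be free on $y_{v,\zeta}$ $(\zeta<\mu)$. From now on $V$ and $V_\alpha$ refer to the sums of these groups. Using $2^\mu=\lambda$, list all homomorphisms $V_\alpha\to\mathbb Z$ $(\alpha<\lambda)$ as $f_\gamma$ $(\gamma<\lambda)$. Write each $\delta\in S$ as $\bigcup_{j<\sigma}I_{\delta,j}$ with $|I_{\delta,j}|<\mu$.

Let $b\in B^g_\delta$, and let $v=a_\delta(b)$ have rank $\eta_\delta(i)$. Since $\mu$ is a strong limit, there are $\zeta\ne\zeta'$ such that
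$$d_b=y_{v,\zeta}-y_{v,\zeta'}$$
is killed by every $f_\gamma$ with $\gamma\in I_{\delta,g(i)}$ whose domain contains $D_v$. By (7.3) the system with these $d_b$ is almost free. Twist it by $c_\delta(b)=\xi^g_\delta(b)$.

Suppose that $\varphi:H\to K$, where $K$ has an $(E\setminus S)$-filtration and $k=\varphi(e)\ne0$. Take $M\prec(H(\chi),\in,<^*)$ containing all these objects, with $\mu\subseteq M$ and $M\cap\lambda=\delta\in S$. Here $<^*$ is a well-ordering. Then (5.2) holds at $\delta$. Since $\mu^{<\sigma}=\mu$ and $\operatorname{cf}\delta=\sigma$, the model $M$ contains every sequence of fewer than $\sigma$ ordinals below $\delta$.

Choose a continuous increasing sequence $(\beta_i)_{i<\sigma}$, cofinal in $\delta$, such that

- $\beta_i$ is a successor whenever $i$ is not a limit,
- $k\in K_{\beta_0}$, and
- $\varphi(V_{\eta_\delta(i)+1})\subseteq K_{\beta_{i+1}}$ for all $i$.

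No $\beta_i$ has cofinality $\sigma$, so none lies in $E$. Hence every $K_{\beta_{i+1}}/K_{\beta_i}$ is free.

Let $\pi_0:K_{\beta_0}\to\mathbb Z$ be the $<^*$-least homomorphism with $\pi_0(k)\ne0$. Let $\pi_{i+1}$ be the $<^*$-least extension of $\pi_i$ to $K_{\beta_{i+1}}$, and take unions at limits. Each $\pi_i$ is definable from $(\beta_j)_{j\le i}$ and parameters in $M$, so $\pi_i\in M$. Put $\pi=\bigcup_i\pi_i:K_\delta\to\mathbb Z$.

For every $i$, the map $\pi\varphi\restriction V_{\eta_\delta(i)+1}$ belongs to $M$. It therefore equals $f_{\gamma(i)}$ for some $\gamma(i)<\delta$. Choose $g\in{}^\sigma\sigma$ with $\gamma(i)\in I_{\delta,g(i)}$ for all $i$. Then $\pi\varphi(d_b)=0$ for all $b\in B^g_\delta$.

By (5.2), the homomorphism $\pi\psi_\delta\restriction F^g_\delta$ extends $\pi(k)\xi^g_\delta$. This is impossible, since $\pi(k)\neq0$. ∎

**Proof of (7.1).** (a) ⇒ (b). A group of infinite rank with endomorphism ring $\mathbb Z$ has trivial dual.

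(b) ⇒ (c). Let $G$ have trivial dual, and let $e$ be basic in some $G_{\alpha+1}$. Then $G/\mathbb Ze$ is strongly $\lambda$-free, and $0\to\mathbb Ze\to G\to G/\mathbb Ze\to0$ does not split.

(c) ⇒ (d). For $\alpha<\beta$, the group $X_\beta/X_\alpha$ is the direct sum of $X_{\alpha+1}/X_\alpha$ and a free group. If (d) fails, restricting the filtration to a cub shows that $X$ is filtered by Whitehead groups. By Eklof's lemma [5], $X$ is then a Whitehead group.

(d) ⇒ (a). There are a regular $\kappa\le\mu$ and a stationary set $E\subseteq S^\lambda_\kappa$ on which the factors $X_{\delta+1}/X_\delta$ are not Whitehead. As in (7.4), they are torsion-free. We distinguish three cases.

Suppose $\kappa\ne\operatorname{cf}\mu$. Split $E$ into $\lambda$ stationary sets, which are non-small by (4.1)(b). Apply (7.2) to $X^{(\omega)}$. By (2.2)(c) and (5.3) these sets are effective in $E$, and (6.1) applies.

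Suppose $\kappa=\mu$, and let $\delta\in E$. If $N\subseteq X_{\delta+1}$ has fewer than $\mu$ generators, then $N\cap X_\delta\subseteq X_\alpha$ for some successor $\alpha<\delta$. So the image of $N$ in $X_{\delta+1}/X_\delta$ embeds in the free group $X_{\delta+1}/X_\alpha$. Thus $X_{\delta+1}/X_\delta$ is $\mu$-free and witnesses $(*)_\mu$, and (6.2) applies.

Finally suppose $\kappa=\operatorname{cf}\mu<\mu$. Split $E$ into $\lambda$ stationary sets and apply (7.4) and (6.1). ∎

## References

[1] M. Asgharzadeh, M. Golshani, S. Shelah, *Representing a ring as the endomorphism ring of an abelian group*, arXiv:2609.06577.

[2] A. L. S. Corner, *Every countable reduced torsion-free ring is an endomorphism ring*, Proc. London Math. Soc. 13 (1963), 687–710.

[3] K. Devlin, S. Shelah, *A weak version of ◇ which follows from $2^{\aleph_0}<2^{\aleph_1}$*, Israel J. Math. 29 (1978), 239–247.

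[4] M. Dugas, R. Göbel, *Every cotorsion-free ring is an endomorphism ring*, Proc. London Math. Soc. 45 (1982), 319–336.

[5] P. Eklof, A. Mekler, *Almost Free Modules: Set-theoretic Methods*, revised edition, North-Holland, 2002.

[6] R. Göbel, D. Herden, S. Shelah, *Prescribing endomorphism algebras of $\aleph_n$-free modules*, J. Eur. Math. Soc. 16 (2014), 1775–1816.

[7] R. Göbel, S. Shelah, *On the existence of rigid $\aleph_1$-free abelian groups of cardinality $\aleph_1$*, in: Abelian Groups and Modules (Padova, 1994), Kluwer, 1995; arXiv:math/0104194.

[8] R. Göbel, S. Shelah, *G.C.H. implies existence of many rigid almost free abelian groups*, Lecture Notes in Pure and Appl. Math. 182, Dekker, 1996, 253–271; arXiv:math/0011185.

[9] M. Magidor, S. Shelah, *When does almost free imply free? (For groups, transversals, etc.)*, J. Amer. Math. Soc. 7 (1994), 769–830.

[10] S. Shelah, *On endo-rigid, strongly $\aleph_1$-free abelian groups in $\aleph_1$*, Israel J. Math. 40 (1981), 291–295.

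[11] S. Shelah, *Proper and Improper Forcing*, second edition, Springer, 1998.

[12] S. Shelah, *Not collapsing cardinals $\le\kappa$ in $(<\kappa)$-support iterations, Part I*, arXiv:math/9707225.

[13] S. Shelah, *Not collapsing cardinals $\le\kappa$ in $(<\kappa)$-support iterations, Part II*, arXiv:math/9808140.

[14] S. Shelah, *Diamonds*, Proc. Amer. Math. Soc. 138 (2010), 2151–2161.

[15] S. Shelah, *pcf and abelian groups*, arXiv:0710.0157.

[16] S. Shelah, *Quite free complicated abelian groups, pcf and black boxes*, arXiv:1404.2775.

[17] S. Shelah, *Forcing axioms for $\lambda$-complete $\mu^+$-c.c.*, arXiv:1310.4042.
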